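# Reaching the Seesaw Band with Existing Data in Gauged $B-L$ Scenarios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fixed-target studies of gauged $B-L$ have used the $Z'$ boson to produce more heavy neutral leptons (HNLs), and find that future experiments could reach the mixing predicted by the seesaw mechanism. We show that a larger gain is available in the HNL decay. If the $Z'$ is lighter than the HNL, $N\to\nu Z'$ exceeds the weak width by about six orders of magnitude at $g_{B-L}=10^{-4}$. Two kinematic relations let us transfer the published MicroBooNE limits to this decay. For $m_{Z'}=135$ MeV, and equal efficiencies for electron and photon pairs of the same momenta, the limit on $|U_\mu|^2$ falls to $3.8\times10^{-11}$, within 10% of the bottom of the seesaw band. The data enter the band for couplings down to $4\times10^{-6}$, twelve times below the value needed at DUNE with $Z'\to NN$. We also derive a lower bound on the signal for three HNLs with arbitrary flavor structure. For a heavier $Z'$, a light and visibly decaying $B-L$ Higgs boson improves the projected reach in both $|U_\mu|^2$ and $|U_\tau|^2$ by more than a factor of 200 at a standard benchmark.

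## I. Introduction

The seesaw mechanism attributes the small neutrino masses to mixing with heavy Majorana fermions [1]. Three such fermions are needed to cancel anomalies when $B-L$ is gauged [2]. For an HNL of mass $M$ and mixings $U_\alpha$, define

$$
U^2=\sum_\alpha|U_\alpha|^2,\qquad \tilde m=MU^2,\qquad \tilde m_\mu=M|U_\mu|^2 . \tag{1}
$$

The usual experimental target is the seesaw band, $8.7\ {\rm meV}\le\tilde m\le0.23$ eV.

We consider the minimal model, in which a scalar $\Phi=(f+\varphi)/\sqrt2$ carrying two units of $B-L$ breaks the symmetry. In terms of left-handed active fields $\nu_\alpha$ and singlets $n_I$, and with $g\equiv g_{B-L}$,

$$
\mathcal L\supset gZ'_\rho\left(n_I^\dagger\bar\sigma^\rho n_I-\nu_\alpha^\dagger\bar\sigma^\rho\nu_\alpha-\bar e\gamma^\rho e\right)-\left[\frac{M_I}{2}\Big(1+\frac\varphi f\Big)n_In_I+(m_D)_{\alpha I}\nu_\alpha n_I+{\rm h.c.}\right], \tag{2}
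$$

and $m_{Z'}=2gf$.

When $m_{Z'}>2M$, the decay $Z'\to NN$ produces HNLs at a rate independent of their mixing [3, 4]. Capozzi *et al.* [5] studied this at proton fixed-target experiments. With $1.47\times10^{22}$ protons on target (POT) and no background, they found that DUNE reaches the band for $g\gtrsim5\times10^{-5}$. Burk *et al.* [6] later included Drell–Yan production and projected $|U_\alpha|^2\sim10^{-10}$ at DUNE and SHiP. Production through spin-zero mediators has also been examined [7]. These are forecasts based on additional HNL production.

Ref. [5] also commented on the ordering $m_{Z'}<M$, expecting a small change in the lifetime and about the same reach as without a $Z'$. We find instead that the reach in $|U_\mu|^2$ improves by factors between about 600 and $10^4$, so that published data already test the band. Our second result removes the assumption that an HNL mixes with a single flavor. Our third improves the forecasts of Refs. [5, 6] in their own mass ordering when $\varphi$ is light.

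Several ingredients are known. The decay $N\to\nu Z'$ appears in models with a hidden $U(1)$ [8], and its longitudinal part corresponds to Majoron emission [9]. The closest work is that of Argüelles, Foppiani and Hostert [10], who used T2K and MicroBooNE to constrain HNLs whose $\nu e^+e^-$ width is increased by a new force. Reinterpretations of MicroBooNE searches by rescaling were developed in Refs. [11]. To our knowledge, the $B-L$ limits, the flavor-independent bound on the signal and the gain from $N\to\nu\varphi$ derived here are new. All numbers follow from closed formulas and published inputs, with no simulation.

Section II describes HNL production. Section III derives the decay widths and the kinematic relations. Section IV gives the three results, and Section V concludes.

## II. Production channels of HNLs

### A. Kaon decay at rest

For $m_{Z'}<M$ we use $K^+\to\mu^+N$ at rest in the NuMI absorber. The absorber lies $d=104$ m from MicroBooNE, whose active volume is $\mathcal V=62.2\ {\rm m}^3$. It yields $N_\nu=0.085$ decays $K^+\to\mu^+\nu$ per POT, with a 30% uncertainty [12].

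Let $a=m_\mu^2/m_K^2$, $b=M^2/m_K^2$ and $\lambda=(1-a-b)^2-4ab$. The HNL yield relative to neutrinos is $\rho|U_\mu|^2$ [13], and the HNL boost is fixed:

$$
\rho=\frac{\sqrt\lambda\,[a+b-(a-b)^2]}{a(1-a)^2},\qquad \beta\gamma=\frac{m_K\sqrt\lambda}{2M}. \tag{3}
$$

The source is isotropic. The number of decays in the detector into a channel of partial width $\Gamma_s$ is therefore

$$
n=\frac{N_\nu\mathcal V}{4\pi d^2}\,\kappa(M)\,|U_\mu|^2\,\Gamma_s\,e^{-\Gamma_{\rm tot}d/\beta\gamma},\qquad \kappa\equiv\frac{\rho}{\beta\gamma}. \tag{4}
$$

We omit production through $U_e$ and from kaons in flight, which can only add events.

### B. Gauge boson decay

For $m_{Z'}>2M$ the source is $Z'\to NN$, as in Refs. [5, 6]. We need only the fact that this flux is independent of $U_\alpha$. It cancels from our result, together with its hadronic uncertainties.

## III. HNL decays in the detector

### A. Two-body widths

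To first order in the mixing, $\nu_\alpha=\nu'_\alpha+U_{\alpha I}N_I$ and $n_I=N_I-U^*_{\alpha I}\nu'_\alpha$, where $\nu'$ denotes the light fields. Since $\nu$ and $n$ have opposite charges, their contributions to the off-diagonal current add:

$$
\mathcal L\supset-2gU_{\alpha I}Z'_\rho\,\nu_\alpha'^\dagger\bar\sigma^\rho N_I+\frac{M_I}{f}U^*_{\alpha I}\,\varphi\,\nu'_\alpha N_I+{\rm h.c.} \tag{5}
$$

For $N(p)\to\nu(k)Z'(q)$, summing over flavors and averaging over the HNL spin gives

$$
\overline{|\mathcal M|^2}=4g^2U^2\left[k\!\cdot\! p+\frac{2(k\!\cdot\! q)(p\!\cdot\! q)}{m_{Z'}^2}\right]=\frac{U^2M^4}{2f^2}(1-x)(1+2x),\qquad x=\frac{m_{Z'}^2}{M^2}. \tag{6}
$$

For $N\to\nu\varphi$ the corresponding quantity is $U^2M^4(1-y)/2f^2$, with $y=m_\varphi^2/M^2$. We multiply by the phase-space factor, $(1-x)/16\pi M$ or $(1-y)/16\pi M$, and by two for the antineutrino channel:

$$
\Gamma_{\nu Z'}=\frac{U^2M^3}{16\pi f^2}\,h(x),\qquad \Gamma_{\nu\varphi}=\frac{U^2M^3}{16\pi f^2}(1-y)^2,\qquad h(x)=(1-x)^2(1+2x). \tag{7}
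$$

The two widths agree for massless bosons, as Goldstone equivalence requires.

For comparison, the weak widths of a Majorana HNL mixing with $\nu_\mu$ are [14]

$$
\Gamma_{\nu\pi^0}=\frac{U^2M^3}{16\pi\Lambda^2}\Big(1-\frac{m_{\pi^0}^2}{M^2}\Big)^2,\qquad \Gamma_{\nu ee}=\frac{C\,G_F^2M^5U^2}{96\pi^3}. \tag{8}
$$

Here $\Lambda\equiv1/(G_Ff_\pi)=658.5$ TeV and $C=(1-4s_W^2+8s_W^4)/4=0.126$.

The new decays are thus enhanced by $(\Lambda/f)^2$. We use the reference value $f_0=675$ GeV, for which $(\Lambda/f_0)^2=9.5\times10^5$. At $m_{Z'}=135$ MeV it corresponds to $g=10^{-4}$, the coupling used in Refs. [5, 6]. This is close to the direct bounds on the $Z'$ [15], so we give the scaling to weaker couplings throughout.

For $m_e\ll m_{Z'}<2m_\mu$, with decays to HNLs closed, the $Z'$ has width $5g^2m_{Z'}/24\pi$ and branching ratio $B=2/5$ to $e^+e^-$. At $m_{Z'}=135$ MeV its $c\tau$ is below 1.4 mm for $g\ge4\times10^{-6}$. The signal is therefore an $e^+e^-$ pair at the HNL decay point.

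The HNL itself remains long lived. At $f=f_0$, $m_{Z'}=135$ MeV, $M=200$ MeV and $\tilde m=0.05$ eV, its lifetime is 13 $\mu$s. This is far below the nucleosynthesis bound of about 0.02 s that excludes a purely weakly interacting HNL with the same mass and mixing [16].

### B. Relation to the $\nu\pi^0$ signal

We neglect $m_e$. For an HNL with spin vector $s$, the symmetric part of the neutrino tensor is proportional to $k^\rho P^\sigma+k^\sigma P^\rho-g^{\rho\sigma}k\cdot P$. Here $P=p-Ms$ for a final neutrino and $P=p+Ms$ for an antineutrino. The electron current is a vector current, so its tensor is symmetric. The spin therefore cancels in the sum of the two channels, leaving

$$
|\mathcal M|^2\propto(k\cdot p_-)(p\cdot p_+)+(k\cdot p_+)(p\cdot p_-). \tag{9}
$$

In particular, the $Z'$ is emitted isotropically in the HNL frame for any polarization. The same holds for the $\pi^0$ in the decay of a Majorana HNL.

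In the $Z'$ rest frame, $k=(\omega,0,0,\omega)$ and $p=(\omega+m_{Z'},0,0,\omega)$, with $\omega=m_{Z'}(1-x)/2x$. Let $\theta$ be the polar angle of the electron. Eq. (9) is proportional to $\omega+m_{Z'}-\omega\cos^2\theta$ and has no azimuthal dependence. After normalization,

$$
\frac1\Gamma\frac{d\Gamma}{d\cos\theta}=\frac34\,\frac{(1+x)-(1-x)\cos^2\theta}{1+2x}\ \ge\ \frac12\cdot\frac{3x}{1+2x}. \tag{10}
$$

For $\pi^0\to\gamma\gamma$ the distribution equals $1/2$.

Now set $m_{Z'}=m_{\pi^0}$, so that the two decay chains share the same phase space $\Pi$. Eqs. (7), (8) and (10) give, at every point of $\Pi$,

$$
\frac{d\Gamma(N\to\nu Z'\to\nu e^+e^-)}{d\Pi}\ \ge\ \mathcal E_\pi\,\frac{d\Gamma(N\to\nu\pi^0\to\nu\gamma\gamma)}{d\Pi},\qquad \mathcal E_\pi=3xB\frac{\Lambda^2}{f^2}=\frac{24}{5}\Big(\frac{g\Lambda}{M}\Big)^2. \tag{11}
$$

Because the inequality is pointwise, it survives any boost and any kinematic selection, including a multivariate one.

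### C. Relation to the weak $\nu e^+e^-$ signal

For pure $\nu_\mu$ mixing, the weak three-body decay is a neutral-current process. Its electron tensor has a symmetric part, which again gives Eq. (9). Its antisymmetric part is odd under $p_+\leftrightarrow p_-$ and drops out in a detector that does not measure charge.

At fixed $m_{ee}$, the weak signal therefore has the same distribution as the signal from a $Z'$ of mass $m_{ee}$. Its normalized spectrum in $x=m_{ee}^2/M^2$ is $2h(x)$. Let $r(x)$ be the efficiency for the $Z'$ signal divided by that for the full weak signal. Then, for any selection,

$$
\int_0^1 2h(x)\,r(x)\,dx=1 . \tag{12}
$$

A search for the weak decay thus has the same efficiency for our signal on average over $m_{Z'}$. The ratio of the rates is

$$
\mathcal E_{ee}=\frac{B\,\Gamma_{\nu Z'}}{\Gamma_{\nu ee}}=\frac{6\pi^2B\,h(x)}{C\,G_F^2M^2f^2}. \tag{13}
$$

## IV. Main results

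### A. Limits from existing data

In this subsection and the next, $m_{Z'}<M$ and $\varphi$ is heavy.

MicroBooNE searched for Majorana HNLs from the NuMI absorber with $7.01\times10^{20}$ POT [17]. Table II of that paper gives 90% C.L. limits $U^2_{\rm lim}$ on $|U_\mu|^2$ in the $\nu e^+e^-$ and $\nu\pi^0$ channels. They assume pure muon mixing and a decay length much longer than $d$, and they include backgrounds and the flux uncertainty.

We treat the search as a counting experiment in its signal region. At fixed $M$, the flux and geometry in Eq. (4) cancel between our signal and the excluded one. A point is excluded if

$$
r\,\mathcal E\,|U_\mu|^2U^2\,e^{-\Gamma_{\rm tot}d/\beta\gamma}>U_{\rm lim}^4 .
$$

Using $\Gamma_{\rm tot}\simeq\Gamma_{\nu Z'}$, this becomes

$$
\sqrt{\tilde m_\mu\tilde m}\;e^{-\tilde m/2m_d}>L,\qquad L=\frac{M\,U^2_{\rm lim}}{\sqrt{r\mathcal E}},\qquad m_d=\frac{16\pi f^2\beta\gamma}{M^2h(x)\,d}. \tag{14}
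$$

The scale $m_d$ describes the loss of HNLs that decay before reaching the detector.

The factor $r$ is the one input we have not derived. In the $\nu\pi^0$ channel it is the efficiency for an $e^+e^-$ pair divided by that for a photon pair, both averaged over the momenta of the $\nu\pi^0$ sample. In the $\nu e^+e^-$ channel it is $r(x)$. Table I gives the results for $r=1$.

**Table I.** Limits for $f=f_0$ and $r=1$. The new limit and $L$ scale as $f/\sqrt r$, and $m_d$ scales as $f^2$. The $\nu\pi^0$ rows correspond to $g=10^{-4}$.

| Search | $M$ [MeV] | $m_{Z'}$ [MeV] | $U^2_{\rm lim}$ [17] | $\sqrt{\mathcal E}$ | New limit on $\lvert U_\mu\rvert U$ | $L$ [meV] | $m_d$ [eV] |
|---|---|---|---|---|---|---|---|
| $\nu e^+e^-$ | 100 | 60 | $2.94\times10^{-6}$ | 14600 | $2.0\times10^{-10}$ | 20.1 | 14 |
| $\nu e^+e^-$ | 150 | 100 | $5.99\times10^{-7}$ | 8900 | $6.7\times10^{-11}$ | 10.1 | 4.6 |
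| $\nu\pi^0$ | 150 | 135 | $2.15\times10^{-7}$ | 962 | $2.2\times10^{-10}$ | 33.5 | 29 |
| $\nu\pi^0$ | 180 | 135 | $7.01\times10^{-8}$ | 801 | $8.7\times10^{-11}$ | 15.7 | 3.6 |
| $\nu\pi^0$ | 200 | 135 | $3.95\times10^{-8}$ | 721 | $5.5\times10^{-11}$ | 11.0 | 1.8 |
| $\nu\pi^0$ | 220 | 135 | $3.97\times10^{-8}$ | 656 | $6.1\times10^{-11}$ | 13.3 | 1.1 |
| $\nu\pi^0$ | 240 | 135 | $2.67\times10^{-8}$ | 601 | $4.4\times10^{-11}$ | 10.7 | 0.70 |
| $\nu\pi^0$ | 245 | 135 | $2.26\times10^{-8}$ | 589 | $3.8\times10^{-11}$ | 9.4 | 0.63 |

For muon-dominated mixing, every row excludes the band from its top down to $\tilde m\simeq L$, which is below the atmospheric scale of 50 meV. At $M=245$ MeV the excluded interval is

$$
3.8\times10^{-11}\lesssim|U_\mu|^2\lesssim3\times10^{-8}, \tag{15}
$$

while the band runs from $3.5\times10^{-11}$ to $9.4\times10^{-10}$. Kaon peak searches gain nothing from the faster decay and stop at $10^{-9}$–$10^{-7}$ in this mass region [18].

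Since $L\propto1/g$, the same row excludes $\tilde m=50$ meV for $g\gtrsim2\times10^{-5}/\sqrt r$. It enters the band for

$$
g\gtrsim4\times10^{-6}/\sqrt r . \tag{16}
$$

The DUNE forecast of Ref. [5] requires $g\gtrsim5\times10^{-5}$, with twenty times as many protons and no background. The two results apply to different mass orderings of the same model.

The choice $r=1$ is an assumption, because the classifier of Ref. [17] uses the energy deposited at the start of a shower. The data suggest that the two topologies perform similarly. At $M=150$ MeV the median expected limits are $7.71\times10^{-7}$ for $\nu e^+e^-$ and $2.25\times10^{-7}$ for $\nu\pi^0$. By Eq. (8), these correspond to $|U_\mu|^2\Gamma_s=2.6\times10^{-31}$ GeV and $2.8\times10^{-31}$ GeV. The two classifiers were trained separately, so this does not measure $r$.

The main conclusion is nevertheless insensitive to $r$. Even $r=0.1$ leaves $L\le50$ meV for $M\ge180$ MeV, and the last row enters the band for any $r>0.003$.

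We chose $m_{Z'}=m_{\pi^0}$ because Eq. (11) then controls the kinematic acceptance. The rate itself varies smoothly with $m_{Z'}$ through $h(x)$. Eq. (11) also holds for any HNL flux. A $\nu\pi^0$ forecast based on production by mixing, including one for $U_\tau$, therefore improves by the same factor $\sqrt{r\mathcal E_\pi}$ in the long-lifetime regime.

### B. Three HNLs with arbitrary flavor structure

Excluding the band does not by itself exclude the seesaw, since a given HNL need not mix with $\nu_\mu$ at all [19]. However, the combination of mixings in Eq. (14) obeys a sum rule. For any tree-level seesaw,

$$
\sum_{I=1}^3\sqrt{\tilde m_{\mu I}\,\tilde m_I}\ \ge\ m_{\rm eff}\equiv\Big(\sum_i|V_{\mu i}|^2m_i^2\Big)^{1/2}>30\ {\rm meV}, \tag{17}
$$

where $V$ is the light-neutrino mixing matrix. The bound is independent of the HNL masses, the Majorana phases and the Casas–Ibarra matrix [20].

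To prove it, define flavor vectors $(v_I)_\alpha=i\sqrt{M_I}\,U_{\alpha I}$. The seesaw relation reads

$$
m\equiv V\,{\rm diag}(m_i)\,V^T=\sum_Iv_Iv_I^T .
$$

The $\mu$ column of $m$ has norm $m_{\rm eff}$ and equals $\sum_I(v_I)_\mu\,v_I$. The $I$th term has norm $\sqrt{\tilde m_{\mu I}\tilde m_I}$, so the triangle inequality gives the first bound.

For the second, note that $m_{\rm eff}^2\ge|V_{\mu3}|^2\Delta m^2_{31}$ in normal ordering and $m_{\rm eff}^2\ge(1-|V_{\mu3}|^2)|\Delta m_{31}^2|$ in inverted ordering. Oscillation data give $0.40<|V_{\mu3}|^2<0.60$ and $|\Delta m^2_{31}|>2.3\times10^{-3}\ {\rm eV}^2$ [21]. Hence $m_{\rm eff}^2>9.2\times10^{-4}\ {\rm eV}^2$.

The first bound is optimal whenever $m_{\mu\mu}\neq0$. Take $(v_1)_\alpha=m_{\alpha\mu}/\sqrt{m_{\mu\mu}}$. The matrix $m-v_1v_1^T$ is then supported on the $e$–$\tau$ block. Its Takagi factorization supplies $v_2$ and $v_3$ with no muon component, and equality holds.

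By the Cauchy–Schwarz inequality, Eq. (17) implies

$$
\sum_I\tilde m_{\mu I}\tilde m_I\ \ge\ m_{\rm eff}^2/3>(17.3\ {\rm meV})^2 . \tag{18}
$$

To limit decays before the detector, we assume below that no HNL lies above the band, so that $\tilde m_I\le0.23$ eV. We impose no lower bound on any individual mixing.

**Published data.** Suppose the three masses are too close for the search to resolve, but far enough apart for oscillations to average out. Their signals then add. By Eqs. (14) and (18), every flavor structure is excluded if

$$
\bar L\equiv L\,e^{0.115\,{\rm eV}/m_d}<17.3\ {\rm meV}.
$$

For $M=180$, 200, 220, 240 and 245 MeV, Table I gives $\bar L=16.3$, 11.7, 14.8, 12.6 and 11.3 meV. With $g=10^{-4}$, $m_{Z'}=135$ MeV and $r=1$, all five masses are thus excluded, for both neutrino mass orderings and any lightest neutrino mass.

For three well-separated masses, the sufficient condition is $\sum_I\bar L_I<30$ meV. The published limits fall short of it.

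**Recorded data.** MicroBooNE has collected $2.23\times10^{21}$ POT from NuMI [12]. With $u=(f_0/f)^2$, Eqs. (4) and (7) give

$$
n=7.7\times10^6\,u\sum_I\kappa(M_I)\,h(x_I)\,\frac{M_I}{\rm GeV}\,\frac{\tilde m_{\mu I}\tilde m_I}{{\rm eV}^2}\,e^{-\tilde m_I/m_{d,I}} . \tag{19}
$$

Take $m_e\ll m_{Z'}\le135$ MeV and any three masses between 180 and 350 MeV. In this range $\kappa$ and $h$ increase with $M$, so $\kappa\ge2.99$ and $h\ge0.407$. Also $\beta\gamma\ge0.235$ and $h\le1$, so $m_d\ge0.083\ {\rm eV}/u$. Eq. (18) then gives

$$
n\ \ge\ 500\,u\,e^{-2.8u}. \tag{20}
$$

The criterion of Ref. [5] is three events at 20% efficiency with no background, or $n\ge15$. Eq. (20) satisfies it throughout $0.04\le u\le1$. At $m_{Z'}=135$ MeV this is $2\times10^{-5}\le g\le10^{-4}$.

By that criterion, data already recorded can test every such spectrum and flavor structure. This is a projection and needs better background rejection than the published search, whose limits in Table I correspond to about 40–200 decays in the active volume.

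### C. A heavier $Z'$ with a light $B-L$ Higgs boson

We now turn to the ordering $m_{Z'}>2M$ of Refs. [5, 6]. The decay $N\to\nu Z'$ is closed, but $N\to\nu\varphi$ is open if $m_\varphi<M$. The scalar cannot decay to $NN$ or $Z'Z'$, and its coupling to light neutrino pairs is only $m_\nu/f$. If it mixes with the Standard Model Higgs boson by an angle $\theta_h$, it decays to muons and hadrons.

For example, take $m_\varphi=0.5$ GeV and $\theta_h=2\times10^{-4}$, of the order of existing limits [22]. The muon width alone is

$$
\Gamma_{\mu\mu}=\frac{\theta_h^2m_\varphi m_\mu^2}{8\pi v_{\rm EW}^2}\Big(1-\frac{4m_\mu^2}{m_\varphi^2}\Big)^{3/2},\qquad v_{\rm EW}=246\ {\rm GeV},
$$

which gives $c\tau_\varphi\lesssim1.8$ m.

The scalar need not decay promptly. Let $\ell$ be its laboratory decay length, and let $1/\ell_N\ll1/z$ be the rate of $N\to\nu\varphi$ per unit length. In the collinear limit, the density of scalar decays at distance $z$ from the target is

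$$
\int_0^z\frac{dz'}{\ell_N}\,\frac{e^{-(z-z')/\ell}}{\ell}=\frac{1-e^{-z/\ell}}{\ell_N}. \tag{21}
$$

For $\ell\ll z$ this equals the prompt result, because scalars that leave the detector are replaced by scalars produced upstream.

The mean transverse displacement is at most $c\tau_\varphi(M^2-m_\varphi^2)/(2Mm_\varphi)$, whatever the boost. It can be neglected when it is small compared with the width of the HNL beam. In our example, with $M=1$ GeV, it is below 1.4 m. A 20 GeV scalar has $\ell\lesssim72$ m, well below the DUNE baseline of 579 m.

Under these conditions, the event rate from $Z'\to NN$ is proportional to the visible width of the HNL, and hence linear in $U^2$. Write the visible weak width as $c_{\rm vis}U^2M^3/16\pi\Lambda^2$. At equal efficiency and background, the lower edge of each sensitivity contour is divided by

$$
K=1+\frac{(1-y)^2}{c_{\rm vis}}\Big(\frac{2g\Lambda}{m_{Z'}}\Big)^2 . \tag{22}
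$$

At $M=1$ GeV, the standard widths [14] give $c_{\rm vis}\approx6$ for muon mixing and $c_{\rm vis}\approx2$ for tau mixing, and both are smaller at lower masses. We use the conservative value 10. For the benchmark $g=10^{-4}$, $m_{Z'}=2.1M$ of Refs. [5, 6], with $m_\varphi=M/2$,

$$
K>220\left(\frac{1\ {\rm GeV}}{M}\right)^2\qquad(M\le1\ {\rm GeV}). \tag{23}
$$

For $m_{Z'}=5M$ the coefficient is 39. Both factors exceed the width of the seesaw band, which is a factor of 27. Wherever the earlier contours touch the top of the band and the conditions above hold, the new contours pass through the whole band, for either $U_\mu$ or $U_\tau$.

## V. Conclusions

If either the $Z'$ or the $B-L$ Higgs boson is lighter than an HNL, the HNL width is set by the breaking scale $f$ in place of $1/(G_Ff_\pi)\approx660$ TeV.

For a light $Z'$, this makes the seesaw band accessible with published data. At $g=10^{-4}$ and $r=1$, MicroBooNE excludes $|U_\mu|^2$ down to $3.8\times10^{-11}$, and it remains sensitive to the band down to $g\approx4\times10^{-6}$. The sum rule of Eq. (17) extends the exclusion to three nearly degenerate HNLs with any flavor structure and $\tilde m_I\le0.23$ eV. For a heavier $Z'$, a light scalar with visible decays improves the existing forecasts by more than two orders of magnitude at $m_{Z'}=2.1M$.

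These results do not change the forecasts when both bosons are heavier than the HNLs. The limits also depend on the efficiency ratio $r$, although only as $r^{-1/2}$. A dedicated search for an $e^+e^-$ resonance from the NuMI absorber would determine it and could close the remaining case of three separated HNL masses.
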